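\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\sis}[2]{\langle #1|#2\rangle}
\newcommand{\A}{\mc A}
\newcommand{\B}{\mc B}
\newcommand{\hil}{\mc H}
\newcommand{\kil}{\mc K}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\LC}{\mathbf{LC}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theor}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ma}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title[Covariant local channels]{Covariant local channels and a
Coleman--Mandula theorem for quantum noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
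We study unital completely positive maps between nets of local observables
which are translation covariant, preserve the vacuum, and do not enlarge
localization regions. In spacetime dimension at least three, we show that the
minimal covariant dilation of such a channel is itself a local theory with
positive energy, and that the channels form a Choquet simplex. For massive or
conformal Bose nets without superselection sectors we determine all the extreme
points: each is the tensor product of an isomorphism, a reset to the vacuum,
and a Gaussian attenuator of generalized free fields. In particular, if such a
theory is neither free nor a tensor product, then each of its covariant local
channels is a mixture of internal symmetries and the reset. As an example, we
list the covariant local channels of massive free scalar fields.
\end{abstract}

\maketitle

\section{Introduction}

The state change of an open quantum system, and in particular the unconditional
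state change caused by a measurement, is described by a channel, i.e., a unital
completely positive (CP) map on the observables. When the process respects a
symmetry, the channel is covariant. Describing the convex sets of covariant
channels and instruments is a classical problem of measurement theory
\cite{davies,holevo}. With extensions such as quantum field theory in mind,
Haapasalo and Pellonp\"a\"a \cite{HP} constructed minimal covariant dilations
in great generality and expressed extremality as a condition on the dilation.
To turn such a condition into a list of channels, one has to know which
dilations occur.

Here we solve this problem for the channels of a relativistic quantum field
theory which respect causality. The underlying question is whether
relativistic fields can lose coherence in a manner that singles out no place
and transmits no superluminal signal. It has been debated since Hawking's
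proposal \cite{hawking}. Banks, Susskind, and Peskin \cite{BSP} argued that
loss of coherence conflicts with locality or with energy conservation, and this
conclusion was contested in \cite{UW}. Relativistic master equations for free
fields are examined in \cite{diosi,KM}, and \cite{KM} contains a damping of the
free field which is compatible with microcausality. For reversible
transformations, the Coleman--Mandula theorem \cite{CM} shows that interaction
removes the extra symmetries of free theories. We prove that it also removes
their noise.

Our main result is Theorem \ref{main}. It says that an extreme covariant local
channel transmits one tensor factor of the theory perfectly, replaces a second
one by the vacuum, and sends a third one through a beam splitter, and that the
third factor necessarily consists of generalized free fields. Every covariant
local channel is a unique mixture of extreme ones. The hypotheses are the usual
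axioms for a Bose net, absence of superselection sectors, and a gap condition
which holds in massive and in conformal theories. We do not assume a master
equation, conservation of energy, pointlike fields, the split property, or
anything about scattering. The dilation theorem and the uniqueness of the
mixture need neither the gap nor the assumption on sectors.

The closest earlier theorem is that of Carpi and Conti \cite{CC}. They
classified the covariant subsystems of split nets without sectors, which
amounts to classifying the conditional expectations among our channels. We
borrow from them the use of the Ge--Kadison theorem on wedge algebras.
Bischoff, Del Vecchio, and Giorgetti \cite{BDG} studied the local channels of
chiral conformal nets which fix the stress-energy tensor. Okada and Tachikawa
\cite{OT} observed that non-invertible symmetries act on local operators by CP
maps, and Putrov and Radhakrishnan \cite{PR} argued that, in higher dimensions
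and without topological lines, such finite symmetries act invertibly. Placing
two theories on one Hilbert space is familiar from phase boundaries
\cite{BKLR}. Our method of producing free fields is a version of the
Kac--Bernstein characterization of Gaussian laws \cite{kac}, combined with the
construction of exponential vectors from fine factorizations \cite{AW}. In the
usual quantum versions of this characterization (see, e.g., \cite{cuesta}) the
canonical commutation relations are given, whereas we have to derive them.

Section \ref{def} fixes the setting. In Section \ref{channels} we construct the
dilation (Theorem \ref{dilat}) and characterize the extreme points in terms of
it (Theorem \ref{simplex}). Section \ref{fact} concerns a von Neumann algebra
with two tensor factorizations (Propositions \ref{weyl} and \ref{exhaust}).
These results are combined in Section \ref{structure}, which contains the
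classification, its Coleman--Mandula type consequence (Corollary \ref{nogo}),
and the example of free fields.

\section{Notations and definitions}\label{def}

Hilbert spaces are complex and separable, and inner products are linear in the
second argument. We write $\mc L(\hil)$ for the bounded operators on $\hil$ and
$[S]$ for the closed linear span of $S\subset\hil$. Spacetime is the Minkowski
space $\mb R^{1+s}$ with $s\geq2$. The letter $O$ always denotes an open double
cone, and $O_1\perp O_2$ means that the closures are spacelike separated. In
this case there is a wedge $\mc W$, i.e., a Poincar\'e transform of
$\{x\,|\,x^1>|x^0|\}$, such that $\overline{O_1}\subset\mc W$ and
$\overline{O_2}$ lies in the opposite wedge $\mc W'$. We refer to \cite{haag}
for background.

\begin{ma}\label{net}
A \emph{net} $\A$ consists of von Neumann algebras $\A(O)$ on a Hilbert space
$\hil$, a strongly continuous unitary representation $U(x)=e^{ix\cdot P}$ of
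$\mb R^{1+s}$, and a unit vector $\Om$ such that
\begin{itemize}
\item[(N1)] $\A(O_1)\subset\A(O_2)$ if $O_1\subset O_2$, and $\A(O_1)$ commutes
with $\A(O_2)$ if $O_1\perp O_2$,
\item[(N2)] $\alpha_x:=\operatorname{Ad}U(x)$ maps $\A(O)$ onto $\A(O+x)$, and
the spectrum of $P$ lies in the closed forward light cone,
\item[(N3)] the $U$-invariant vectors are the multiples of $\Om$, and $\Om$ is
cyclic for each $\A(O)$,
\item[(N4)] $\A(O)=\mf A(O')'$, where $\mf A(O')$ is the $C^*$-algebra
generated by the $\A(O_1)$ with $O_1\perp O$ (Haag duality).
\end{itemize}
The $C^*$-algebra generated by all the $\A(O)$ is denoted by $\mf A$, and
$\om=\sis{\Om}{\,\cdot\,\Om}$ is the vacuum state.
\end{ma}

We add subscripts when several nets occur. An isomorphism of nets is
implemented by a unitary which matches the local algebras, the translations,
and the vacua. The automorphisms form the group $\operatorname{Aut}(\A)$ of
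\emph{internal symmetries}. Tensor products of nets are formed in the obvious
way, and the trivial net $\hil=\mb C$ is allowed as a factor. A non-trivial net
is \emph{prime} if it is not isomorphic to a tensor product of two non-trivial
nets.

On the symmetric Fock space $\Gamma(\mf h)$ we normalize the Weyl operators by
\begin{equation}\label{ccr}
W(\xi)W(\eta)=e^{-i\im\sis{\xi}{\eta}}W(\xi+\eta),\qquad
\om\big(W(\xi)\big)=e^{-\|\xi\|^2/2}.
\end{equation}
A net is \emph{Gaussian}, or a net of generalized free fields, if, up to
isomorphism, $\hil=\Gamma(\mf h)$, $U$ is a second quantized representation,
and $\A(O)=W(\mf r(O))''$ for closed real subspaces $\mf r(O)\subset\mf h$.

\begin{rem}\label{facts}
We use the following known results.
\begin{itemize}
\item[(F1)] Let $\Om$ be cyclic and separating for a von Neumann algebra $M$. A
subalgebra $N$ is the range of an $\om$-preserving conditional expectation if
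and only if it is invariant under the modular group \cite{takesaki}. The
projection onto $[N\Om]$ then implements the expectation and commutes with the
modular operator and conjugation. Thus $a\in M$ and $a\Om\in[N\Om]$ imply
$a\in N$. Applying two such expectations alternately and passing to the limit
gives $[N_1\Om]\cap[N_2\Om]=[(N_1\cap N_2)\Om]$.
\item[(F2)] If $F$ is a factor and $N$ is a von Neumann algebra with
$F\otimes I\subset N\subset F\otimes\mc L(\kil)$, then $N=F\otimes N_0$ for a
von Neumann algebra $N_0$ on $\kil$ \cite{GK}.
\item[(F3)] Let $\mf M$ be generated by a family of algebras satisfying (N1)
and (N2), and let $\Om$ be an invariant vector cyclic for $\mf M$. Then
$\mf M'$ is abelian, it commutes with the translations, and $[\mf M'\Om]$ is
the space of all invariant vectors \cite{araki}. In particular, nets are
irreducible.
\item[(F4)] For a net, $\A(\mc W):=\bigvee_{\overline O\subset\mc W}\A(O)$ is a
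factor. Indeed, by Borchers' theorem \cite{borchers} its modular group rescales
the two lightlike translations along the boundary of $\mc W$. If $z$ is
central, then $z\Om$ is fixed by the modular group, hence by these
translations, and hence, by the spectrum condition, by all translations. So $z$
is a scalar.
\end{itemize}
\end{rem}

The next two notions are needed only in Section \ref{structure}. A
representation of $\mf A$ is called normal on a subalgebra if it is
$\sigma$-weakly continuous there. For $O\subset\hat O$ the vacuum modular
operators satisfy $\Delta_{\hat O}\leq\Delta_O$, so that
$\Delta_{\hat O}^{1/4}\Delta_O^{-1/4}$ extends to a contraction $\Xi$.

\begin{ma}\label{gap}
A net is \emph{complete} if every representation of $\mf A$ which is normal on
each $\A(O)$ and each $\mf A(O')$ is a multiple of the defining representation.
Let $Q$ stand either for $e^{-P^0}$ or for $\Xi^*\Xi$ with a fixed pair
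$O\subset\hat O$. A net is \emph{gapped} (with respect to this choice) if $Q$
is injective and $\|Q|_{\Om^\perp}\|<1$.
\end{ma}

\begin{rem}\label{gaprem}
When the local algebras are properly infinite, completeness is the absence of
non-trivial Doplicher--Haag--Roberts sectors, i.e., condition (A) of \cite{CC}.
To see this, add the defining representation to the given one and take an
infinite multiple. The choice $Q=e^{-P^0}$ covers all nets with a mass gap. In
a conformally covariant net and for concentric double cones, $\Xi^*\Xi$ is
unitarily equivalent to $e^{-tL}$, where $t>0$ and $L$ is the conformal
Hamiltonian \cite{BDL}. These nets are therefore gapped by the unitarity bounds.

The operator $Q$ makes sense for any increasing family of von Neumann algebras
with positive energy translations and a common invariant cyclic and separating
vector. It is a positive contraction fixing that vector, and it is
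multiplicative under tensor products. It commutes with every projection which
commutes with the translations and with the modular operators.
\end{rem}

\section{Covariant local channels}\label{channels}

In this section $\A$ and $\B$ are arbitrary nets. We work in the Heisenberg
picture, so $\B$ is the input and $\A$ is the output.

\begin{ma}\label{channel}
A \emph{covariant local channel} is a unital CP map $\Phi:\mf A\to\mf B$ such
that, for all $O$ and $x$,
$$
\Phi\big(\A(O)\big)\subset\B(O),\qquad
\Phi\circ\alpha^\A_x=\alpha^\B_x\circ\Phi,\qquad \om_\B\circ\Phi=\om_\A .
$$
The convex set of these maps is denoted by $\LC(\A,\B)$.
\end{ma}

By (N4), the first condition says that an operation performed before the
channel at spacelike distance from $O$ cannot be detected in $O$; cf.\
\cite{BGNP}. Since the vacuum is faithful and normal on the local algebras,
$\Phi$ is normal on each $\A(O)$. It is determined by the contraction
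$T_\Phi:a\Om_\A\mapsto\Phi(a)\Om_\B$.

\begin{rem}\label{automatic}
The definition is less restrictive than it may appear.

(a) A translation covariant normal channel $\mc L(\hil_\A)\to\mc L(\hil_\B)$
always preserves the vacuum. Indeed, the density operator of $\om_\B\circ\Phi$
commutes with $U_\A$, and by the cluster property $\mb C\Om_\A$ is the only
non-zero finite-dimensional invariant subspace.

(b) Suppose that the nets are Poincar\'e covariant and have the
Bisognano--Wichmann property: the modular groups of the wedge algebras are the
boosts, and $\A(\mc W)'=\A(\mc W')$. Then every $\Phi\in\LC(\A,\B)$ is
Poincar\'e covariant. For $T_\Phi$ intertwines the Tomita operators $S_{\mc W}$
and $S_{\mc W'}=S_{\mc W}^*$ of the two nets, and therefore the boosts.

(c) For such nets, a finite signalling range already implies locality. Let
$\Phi$ be Poincar\'e covariant, and suppose that, for some $r$, $\Phi(\A(O))$
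commutes with $\B(O_1)$ whenever $O+x\perp O_1$ for all $x$ of Euclidean length
at most $r$. The elements of $\B(\mc W')$ commuting with every $\Phi(\A(O))$,
$\overline O\subset\mc W$, form a boost invariant von Neumann algebra. It
contains $\B(O_1)$ for $O_1$ deep inside $\mc W'$, so it equals $\B(\mc W')$ by
(N3) and (F1). Hence $\Phi(\A(O))\subset\B(O)$ by (N4).
\end{rem}

\begin{ex}\label{basic}
Isomorphisms $\theta$ of nets are covariant local channels, and so is the
\emph{reset} $\varepsilon(a)=\om_\A(a)I$. Suppose that $\A$ and $\B$ are
Gaussian, and let $c:\mf h_\A\to\mf h_\B$ be a contraction which intertwines
the translations and maps each $\mf r_\A(O)$ into $\mf r_\B(O)$. The map
$v\xi=c\xi\oplus(I-c^*c)^{1/2}\xi$ is an isometry, so $W(\xi)\mapsto W(v\xi)$
extends to a normal representation of $\mc L(\Gamma(\mf h_\A))$ on
$\Gamma(\mf h_\B\oplus\mf h_\A)$. Its compression to $\Gamma(\mf h_\B)$ is a
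covariant local channel, the \emph{attenuator}
\begin{equation}\label{atten}
\Gamma_c\big(W(\xi)\big)=e^{-(\|\xi\|^2-\|c\xi\|^2)/2}\,W(c\xi).
\end{equation}
All three kinds of channels extend normally to $\mc L(\hil_\A)$, so their
tensor products are defined.
\end{ex}

\begin{theor}\label{dilat}
Let $\Phi\in\LC(\A,\B)$. There are a Hilbert space $\kil$, representations
$\pi$ of $\mf A$ and $\rho$ of $\mf B$ on $\kil$, a strongly continuous unitary
representation $\tilde U$ of the translations, and a $\tilde U$-invariant unit
vector $\tilde\Om$ such that
\begin{itemize}
\item[{\rm(i)}] $J_\A:a\Om_\A\mapsto\pi(a)\tilde\Om$ and
$J_\B:b\Om_\B\mapsto\rho(b)\tilde\Om$ are isometries, and
$\Phi(a)=J_\B^*\pi(a)J_\B$,
\item[{\rm(ii)}] $\tilde U$ implements the translations in both $\pi$ and
$\rho$,
\item[{\rm(iii)}] if $O_1\perp O_2$, then $\pi(\A(O_1))$ commutes with
$\rho(\B(O_2))$, and
$$
[\pi(\A(O_1))\rho(\B(O_2))\tilde\Om]=\kil,
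$$
\item[{\rm(iv)}] $\pi$ is normal on each $\A(O)$ and $\mf A(O')$, and $\rho$ is
normal on each $\B(O)$ and $\mf B(O')$,
\item[{\rm(v)}] the spectrum of $\tilde U$ lies in the closed forward light
cone.
\end{itemize}
\end{theor}

\begin{proof}
Let $(\kil,\pi,J_\B,\tilde U)$ be the minimal covariant dilation of $\Phi$
\cite[Theorem 3]{HP}. Thus $\Phi=J_\B^*\pi(\cdot)J_\B$,
$\kil=[\pi(\mf A)J_\B\hil_\B]$, $\tilde UJ_\B=J_\B U_\B$, and $\tilde U$
implements the translations in $\pi$. Since $\Phi$ is normal on all local
algebras, so is $\pi$, and it follows that $\tilde U$ is strongly continuous.
Put $\tilde\Om=J_\B\Om_\B$. Then $J_\A$ is an isometry intertwining $U_\A$ with
$\tilde U$.

Let $\kil_O=[\pi(\A(O))J_\B\hil_\B]$. As $\B(O)'$ commutes with $\Phi(\A(O))$,
Arveson's lifting theorem \cite[Theorem 1.3.1]{arveson} shows that
\begin{equation}\label{lift}
\rho_O(b)\,\pi(a)J_\B\xi=\pi(a)J_\B b\xi,\qquad a\in\A(O),\ \xi\in\hil_\B,
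\end{equation}
defines a normal representation of $\B(O)'$ on $\kil_O$ commuting with
$\pi(\A(O))$. Since $\B(O)'\Om_\B$ is dense,
$\kil_O=[\rho_O(\B(O)')J_\A\hil_\A]$. If $O_1\subset O$, then
$J_\A\hil_\A=[\pi(\A(O_1))\tilde\Om]$ by (N3), and \eqref{lift} gives
$\kil_O=\kil_{O_1}$. The double cones form a directed set, so $\kil_O=\kil$ for
every $O$.

Fix $b\in\B(O_2)$. If two double cones $O_1,O_3\perp O_2$ overlap, then
$\rho_{O_1}(b)=\rho_{O_3}(b)$, by \eqref{lift} applied in a double cone
contained in both. Because $s\geq2$, the spacelike complement of
$\overline{O_2}$ is connected. Hence $\rho(b):=\rho_{O_1}(b)$ is independent of
$O_1\perp O_2$. This defines a representation of $\mf B$, normal on local
algebras, with $\rho(b)J_\B=J_\B b$. Items (i)--(iii) now follow from
\eqref{lift} and (N3).

For $b\in\B(O)$ and $a\in\mf A(O')$ we have
$$
\sis{\rho(b)\tilde\Om}{\pi(a)\rho(b)\tilde\Om}
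=\sis{J_\A^*\rho(b^*b)\tilde\Om}{a\Om_\A}.
$$
This is a normal functional of $a$, and by (iii) the vectors $\rho(b)\tilde\Om$
form a cyclic set for $\pi(\mf A(O'))$. The same argument applies to $\rho$,
which proves (iv).

To prove (v), let $\ell=(1,\mathbf e)$ with $|\mathbf e|=1$, and let
$\tilde H$, $H_\A$, $H_\B$ be the generators of the translations along $\ell$
in the three spaces. Choose $O_1$ and $O_2$ with closures in
$\mc W=\{x\,|\,\mathbf x\cdot\mathbf e>|x^0|\}$ and $\mc W'$, respectively.
Then $O_1+u\ell\perp O_2$ for all $u\geq0$. Let $E$ be the spectral projection
of $\tilde H$ for $(-\infty,-\epsilon]$, where $\epsilon>0$. For $a\in\A(O_1)$
and $b\in\B(O_2)$ define
\begin{align*}
F_-(u)&=Ee^{iu\tilde H}\pi(a)J_\B\,e^{-iuH_\B}b\Om_\B, &&\im u\leq0,\\
F_+(u)&=E\rho(b)J_\A\,e^{iuH_\A}a\Om_\A, &&\im u\geq0.
\end{align*}
Since $H_\A,H_\B\geq0$, these functions are bounded, continuous, and
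holomorphic in the open half-planes. For $u\geq0$ they both equal
$E\pi(\alpha_{u\ell}(a))\rho(b)\tilde\Om$ by (iii). They therefore define a
bounded holomorphic function on $\mb C\setminus(-\infty,0]$. Moreover,
$\|F_-(-iy)\|\leq e^{-\epsilon y}\|a\|\|b\|$ for $y>0$. Lemma \ref{PL} of the
appendix shows that this function vanishes, and letting $u\to0$ we obtain
$E\pi(a)\rho(b)\tilde\Om=0$. By (iii), $E=0$. Thus $\tilde H\geq0$ for every
$\mathbf e$, which is (v).
\end{proof}

\subsection{Extreme points}

We give $\LC(\A,\B)$ the topology of pointwise weak operator convergence. It is
compact, and it is metrizable because $\Phi\mapsto T_\Phi$ embeds it into the
unit ball of the operators $\hil_\A\to\hil_\B$ with the weak operator topology.
For a given $\Phi$, let $\mf M$ be the algebra generated by $\pi(\mf A)$ and
$\rho(\mf B)$.

\begin{theor}\label{simplex}
The set $\LC(\A,\B)$ is a Choquet simplex. Thus each of its elements is the
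barycentre of a unique probability measure on the extreme points. For
$\Phi\in\LC(\A,\B)$ the following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $\Phi$ is extreme,
\item[{\rm(b)}] $\mf M'=\mb CI$,
\item[{\rm(c)}] the $\tilde U$-invariant vectors are the multiples of
$\tilde\Om$.
\end{itemize}
\end{theor}

\begin{proof}
By Theorem \ref{dilat}, (F3) applies to the algebras
$\pi(\A(O))\vee\rho(\B(O))$. Hence $\mf M'$ is abelian and commutes with
$\tilde U$. As $\tilde\Om$ separates $\mf M'$, (b) and (c) are equivalent.

Let $\mc C$ be the cone of non-negative multiples of elements of $\LC(\A,\B)$.
By \cite[Theorem 1.4.2]{arveson}, $D\mapsto\Psi_D=J_\B^*D\pi(\cdot)J_\B$ is an
order isomorphism from $\{D\in\pi(\mf A)'\,|\,0\leq D\leq I\}$ onto the CP maps
dominated by $\Phi$. We claim that $\Psi_D\in\mc C$ if and only if
$D\in\mf M'$.

Suppose that $\Psi_D\in\mc C$. If $O_1\perp O_2$, $a_1,a_2\in\A(O_1)$, and
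$b\in\B(O_2)$, then
$$
\sis{\pi(a_1)J_\B\xi_1}{[D,\rho(b)]\pi(a_2)J_\B\xi_2}
=\sis{\xi_1}{[\Psi_D(a_1^*a_2),b]\xi_2}=0 .
$$
These vectors are total, so $D\in\mf M'$. Conversely, let $D\in\mf M'$. Then
$\Psi_D$ is covariant, and $\Psi_D(\A(O))$ commutes with $\mf B(O')$, so it is
contained in $\B(O)$. The operators $J_\A^*DJ_\A$ and $J_\B^*DJ_\B$ commute
with $\mf A$ and $\mf B$, respectively. By irreducibility, both equal the
scalar $t=\sis{\tilde\Om}{D\tilde\Om}$. Thus $\Psi_D(I)=tI$ and
$\om_\B\circ\Psi_D=t\om_\A$, which proves the claim.

Consequently, the order interval $[0,\Phi]$ of $\mc C$ is isomorphic to the
positive part of the unit ball of $\mf M'$. This gives the equivalence of (a)
and (b). As $\mf M'$ is abelian, every order interval of $\mc C$ is a lattice.
The infimum of $\Psi_1$ and $\Psi_2$ in $[0,\Psi_1+\Psi_2]$ is also their
infimum in $\mc C$, so $\mc C$ is a lattice cone. The Choquet--Meyer theorem
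\cite{phelps} completes the proof.
\end{proof}

\section{Pairs of tensor factorizations}\label{fact}

In this section $M$ is a von Neumann algebra on $\kil$ with a cyclic and
separating unit vector $\Om$ and vector state $\om$. Let $R$ be the closure of
$\{a\Om\,|\,a=a^*\in M\}$, i.e., the real subspace fixed by the Tomita
operator. For a subspace $X\ni\Om$ we write $X^\circ=X\ominus\mb C\Om$.

\begin{ma}
Von Neumann subalgebras of $M$ are \emph{independent} if they commute and $\om$
factorizes on products of their elements, one from each. A \emph{factorization}
of $M$ is an independent pair generating $M$.
\end{ma}

Independent algebras generate their spatial tensor product. We fix two
factorizations $(M_1,M_2)$ and $(N_1,N_2)$. Let $e_i$ and $f_j$ be the
projections onto $K_i=[M_i\Om]$ and $L_j=[N_j\Om]$. Then $\kil=K_1\otimes K_2$,
with $K_1$ identified with $K_1\otimes\Om$ and $K_2$ with $\Om\otimes K_2$, and
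similarly $\kil=L_1\otimes L_2$. All four algebras are ranges of
$\om$-preserving conditional expectations. Each statement below has
counterparts in which the indices, or the two factorizations, are interchanged.

Let $\mf p$ be the largest closed subspace of
$(K_1^\circ\oplus K_2^\circ)\cap(L_1^\circ\oplus L_2^\circ)$ which is invariant
under the four projections. On $\mf p$ we have $e_1+e_2=f_1+f_2=I$. Put
$$
\mf h=\mf p\ominus\bigoplus_{i,j}(K_i^\circ\cap L_j^\circ),\qquad
\mf r=\mf h\cap R,\qquad M_{ij}=M_i\cap N_j .
$$
On $\mf h$ the projections $e_1$ and $f_1$ are in generic position in the sense
of \cite{halmos}. The operator $D=(e_1-f_1)^2|_{\mf h}$ commutes with them, has
neither $0$ nor $1$ as an eigenvalue, and satisfies, on $\mf h$,
\begin{equation}\label{angle}
e_if_je_i=\begin{cases}(I-D)e_i,&i=j,\\ De_i,&i\neq j.\end{cases}
\end{equation}
For $0<\delta<1/2$, let $\mf h_\delta$ be the spectral subspace of $D$ for
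$[\delta,1-\delta]$ and put $\mf r_\delta=\mf h_\delta\cap R$. By (F1), all
these projections, and all bounded real functions of $D$, commute with the
modular operator and conjugation. They therefore preserve $R$. In particular,
$\bigcup_\delta\mf r_\delta$ is dense in $\mf r$, and $\mf r+i\mf r$ is dense
in $\mf h$.

For $\xi\in R$, let $\f(\xi)$ be the closure of the symmetric operator
$b\Om\mapsto b\xi$, $b\in M'$. It is affiliated with $M$. For
$\xi_i\in R\cap K_i$, let $\f_i(\xi_i)$ be the operator on $K_i$ obtained in
the same way from $M_i$. By the commutation theorem, the algebraic tensor
product of the commutants of the $M_i$ on $K_i$ is strongly dense in $M'$.
Hence
\begin{equation}\label{sum}
\f(\xi_1+\xi_2)=\overline{\f_1(\xi_1)\otimes I+I\otimes\f_2(\xi_2)},
\end{equation}
where the sum is defined on the algebraic tensor product of the domains. It
follows that $\zeta\in\Dom\f(\xi_1+\xi_2)$ implies
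$e_1\zeta\in\Dom\f_1(\xi_1)$ and
\begin{equation}\label{proj}
\f_1(\xi_1)e_1\zeta=e_1\f(\xi_1+\xi_2)\zeta-(I\otimes\langle\xi_2|)\zeta .
\end{equation}
Indeed, this holds on elementary tensors, and the last term is bounded.

\begin{lemma}\label{product}
If $\xi\in\mf r_\delta$ and $\eta\in\mf h_\delta$, then $\eta\in\Dom\f(\xi)$
and $\|\f(\xi)\eta\|\leq3\delta^{-1}\|\xi\|\|\eta\|$.
\end{lemma}

\begin{proof}
Suppose first that $\xi,\eta\in K_1$, and set
\begin{equation}\label{uv}
u=f_1(I-D)^{-1}\xi\in\mf r_\delta\cap L_1,\qquad
v=f_2D^{-1}\eta\in\mf h_\delta\cap L_2 .
\end{equation}
By \eqref{angle}, $e_1u=\xi$, $e_1v=\eta$, and
$\|u\|\|v\|\leq\delta^{-1}\|\xi\|\|\eta\|$. Equation \eqref{sum} for the second
factorization shows that $v\in\Dom\f(u)$ and that $\f(u)v$ is the vector
$u\otimes v\in L_1\otimes L_2$. Now apply \eqref{proj} to $u=\xi+e_2u$ and
$\zeta=v$. We get $\eta\in\Dom\f_1(\xi)$ and
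$$
\|\f_1(\xi)\eta\|\leq2\|u\|\|v\|\leq2\delta^{-1}\|\xi\|\|\eta\|.
$$
The same holds in $K_2$. In general, decompose $\xi$ and $\eta$ by $e_1,e_2$
and use \eqref{sum}. The two mixed terms contribute at most $\|\xi\|\|\eta\|$.
\end{proof}

We now split $\xi\in\mf r_\delta$ alternately along the two factorizations. For
$w\in\{1,2\}^n$, let
$\xi_w=\cdots e_{w_3}f_{w_2}e_{w_1}\xi\in\mf r_\delta$. By \eqref{angle},
\begin{equation}\label{small}
\sum_w\|\xi_w\|^2=\|\xi\|^2,\qquad
\|\xi_w\|^2\leq(1-\delta)^{n-1}\|\xi\|^2 .
\end{equation}

\begin{lemma}\label{selfadj}
For $\xi\in\mf r_\delta$, the operator $\f(\xi)$ is self-adjoint.
\end{lemma}

\begin{proof}
Define contractions $m,\tilde m:\kil\otimes\kil\to\kil$ by
$$
m(x\otimes y)=e_1x\otimes e_2y\in K_1\otimes K_2,\qquad
\tilde m(x\otimes y)=f_1x\otimes f_2y\in L_1\otimes L_2.
$$
Let $x\in\Dom\f(e_1\xi)$ and $y\in\Dom\f(e_2\xi)$. By \eqref{sum} and the case
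$\xi_2=0$ of \eqref{proj}, $m(x\otimes y)\in\Dom\f(\xi)$ and
$$
\f(\xi)m(x\otimes y)=m\big(\f(e_1\xi)x\otimes y+x\otimes\f(e_2\xi)y\big).
$$
Let $m_n=m\circ\tilde m^{\otimes2}\circ m^{\otimes4}\circ\cdots$, with $n$
terms. By induction, for $x_w\in\Dom\f(\xi_w)$,
\begin{equation}\label{tree}
\f(\xi)\,m_n\Big(\bigotimes_wx_w\Big)
=m_n\Big(\sum_w\f(\xi_w)x_w\otimes\bigotimes_{w'\neq w}x_{w'}\Big),
\end{equation}
each vector being placed in the slot given by its index.

For $t\in\mb C$ put $X_n(t)=\bigotimes_w(\Om+t\xi_w)$, so that
$\|X_n(t)\|\leq e^{|t|^2\|\xi\|^2/2}$. By Lemma \ref{product},
$$
\f(\xi_w)(\Om+t\xi_w)=\xi_w+t\|\xi_w\|^2(\Om+t\xi_w)+z_w,
$$
where $z_w=t\big(\f(\xi_w)\xi_w-\|\xi_w\|^2\Om\big)-t^2\|\xi_w\|^2\xi_w$. This
vector is orthogonal to $\Om$, and $\|z_w\|\leq C\|\xi_w\|^2$ with $C$
independent of $w$ and $n$ for $t$ in a bounded set. Thus \eqref{tree} gives
$$
\f(\xi)m_nX_n(t)=m_n\big(X_n'(t)+t\|\xi\|^2X_n(t)+Z_n(t)\big),
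$$
where $Z_n(t)=\sum_wz_w\otimes\bigotimes_{w'\neq w}(\Om+t\xi_{w'})$. Expanding
the norm and using $z_w\perp\Om$, we find
$$
\|Z_n(t)\|^2\leq e^{|t|^2\|\xi\|^2}
\bigg(\sum_w\|z_w\|^2+|t|^2\Big(\sum_w\|z_w\|\|\xi_w\|\Big)^2\bigg).
$$
By \eqref{small}, this tends to $0$ locally uniformly in $t$.

The range of $\f(\xi)\pm i$ is $[M'(\xi\pm i\Om)]$, so the projection $p$ onto
its orthogonal complement belongs to $M$. The polynomials
$g_n(t)=\sis{p\Om}{m_nX_n(t)}$ satisfy $g_n(0)=\om(p)$ and
$g_n'+(t\|\xi\|^2\pm i)g_n\to0$ locally uniformly. Therefore
$$
g_n(t)\longrightarrow\om(p)\,e^{-t^2\|\xi\|^2/2\,\mp\,it}.
$$
On the other hand, $|g_n(t)|\leq e^{|t|^2\|\xi\|^2/2}$. Taking $t=\pm i\tau$,
we obtain $\om(p)e^\tau\leq1$ for every $\tau>0$. Hence $p=0$ for both signs.
\end{proof}

\begin{prop}\label{weyl}
There is a strongly continuous family of unitaries $W(\xi)\in M$,
$\xi\in\mf r$, with $W(\xi)=e^{i\f(\xi)}$ for $\xi\in\mf r_\delta$, such that
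\begin{itemize}
\item[{\rm(i)}] the relations \eqref{ccr} hold,
\item[{\rm(ii)}] $W(e_i\mf r)''$, $M_{i1}$, $M_{i2}$ are independent and
generate a modular invariant subalgebra $M_i^\flat\subset M_i$; likewise,
$W(f_j\mf r)''$, $M_{1j}$, $M_{2j}$ are independent and generate a modular
invariant subalgebra $N_j^\flat\subset N_j$,
\item[{\rm(iii)}] with $K_i^\flat=[M_i^\flat\Om]$ and
$L_j^\flat=[N_j^\flat\Om]$, the subspaces $K_1^\flat\otimes K_2^\flat$ and
$L_1^\flat\otimes L_2^\flat$ of $\kil$ coincide, and this subspace $\kil^\flat$
contains $\mf p$.
\end{itemize}
\end{prop}

\begin{proof}
For $\xi\in\mf r_\delta$ define $W(\xi)=e^{i\f(\xi)}$ and
$\chi(\xi)=\om(W(\xi))$. By \eqref{sum}, $W(e_i\xi)\in M_i$,
$W(f_j\xi)\in N_j$, and
\begin{equation}\label{split}
W(\xi)=W(e_1\xi)W(e_2\xi)=W(f_1\xi)W(f_2\xi).
\end{equation}
Hence $\chi(\xi)=\prod_w\chi(\xi_w)$. Taylor's formula and Lemma \ref{product}
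give
$$
\big|\chi(\xi_w)-1+\tfrac12\|\xi_w\|^2\big|
\leq\tfrac16\|\xi_w\|\|\f(\xi_w)\xi_w\|\leq\delta^{-1}\|\xi_w\|^3,
$$
and \eqref{small} yields $\chi(\xi)=e^{-\|\xi\|^2/2}$.

Let $\xi,\eta\in\mf r_\delta\cap K_1$ and take $u,v\in\mf r_\delta$ as in
\eqref{uv}. For real $r,t$, the unitaries $W(ru)=W(r\xi)W(re_2u)$ and
$W(tv)=W(t\eta)W(te_2v)$ commute, as they lie in $N_1$ and $N_2$. So the group
commutator of $W(r\xi)$ and $W(t\eta)$ belongs to $M_1\cap M_2=\mb CI$. It is a
continuous bicharacter of $(r,t)$, and differentiating vacuum expectations at
the origin gives
$$
W(r\xi)W(t\eta)=e^{-2irt\im\sis{\xi}{\eta}}W(t\eta)W(r\xi).
$$
Thus $t\mapsto e^{it^2\im\sis{\xi}{\eta}}W(t\xi)W(t\eta)$ is a unitary group in
$M$. Its generator maps $\Om$ to $\xi+\eta$, so it extends $\f(\xi+\eta)$, and
by Lemma \ref{selfadj} the two are equal. This is the Weyl relation on
$\mf r_\delta\cap K_1$. The same argument works in $K_2$, and \eqref{split}
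gives the relation on $\mf r_\delta$. Since $\Om$ is separating, \eqref{ccr}
shows that $W$ extends strongly continuously to $\mf r$. This proves (i), and
\eqref{split} holds on $\mf r$.

Next take $\eta=\xi$ in \eqref{uv}, and let $x\in M_{11}$, $y\in M_{12}$. The
element $y$ commutes with $W(u)\in N_1$ and with $W(e_2u)\in M_2$, hence with
$W(\xi)$. Using $v$, we see that $x$ commutes with $W(\xi)$ as well.
Furthermore,
\begin{align*}
\chi(e_2u)\,\om(W(\xi)xy)&=\om(W(u)xy)=\om(W(u)x)\,\om(y)\\
&=\chi(e_2u)\,\om(W(\xi)x)\,\om(y),\\
\chi(e_2v)\,\om(W(\xi)x)&=\om(W(v)x)=\chi(e_2v)\,\chi(\xi)\,\om(x).
\end{align*}
As $\chi$ has no zeros, $W(e_1\mf r)''$, $M_{11}$, and $M_{12}$ are
independent. They are modular invariant by (F1) and by
$\Delta^{it}W(\xi)\Delta^{-it}=W(\Delta^{it}\xi)$. The other cases of (ii) are
symmetric.

By \eqref{split}, both $M_1^\flat\vee M_2^\flat$ and $N_1^\flat\vee N_2^\flat$
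are generated by $W(\mf r)$ and the four algebras $M_{ij}$. The cyclic subspace
$\kil^\flat$ of this algebra contains $K_i\cap L_j$ by (F1). It contains each
$\xi\in\mf r_\delta$, since $i\xi$ is the derivative of $W(t\xi)\Om$ at $t=0$.
This proves (iii).
\end{proof}

In general $\mf p$ may be zero. The next result shows that a spectral gap
prevents this, because the lowest excitations outside $\kil^\flat$ cannot be
shared between two factors.

\begin{prop}\label{exhaust}
Let $Q\in\mc L(\kil)$ be, with respect to each of the two factorizations, a
tensor product of positive contractions fixing $\Om$. Suppose that $Q$ leaves
$\kil^\flat$ invariant and that $\gamma=\|Q|_{\Om^\perp}\|<1$. Then $Q$
vanishes on $\kil\ominus\kil^\flat$.
\end{prop}

\begin{proof}
Let $Y=\kil\ominus\kil^\flat$ and $Y_i=K_i\ominus K_i^\flat$, and suppose that
$\lambda=\|Q|_Y\|>0$. The spectral subspace $\mf q$ of $Q|_Y$ for
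$(\gamma\lambda,\lambda]$ is then non-zero. In the decomposition
$$
Y=(Y_1\otimes\Om)\oplus(\Om\otimes Y_2)\oplus(Y_1\otimes K_2^\circ)
\oplus\big((K_1^\flat)^\circ\otimes Y_2\big)
$$
every summand is $Q$-invariant, and on the last two the norm of $Q$ is at most
$\gamma\lambda$. Hence $\mf q\subset K_1^\circ\oplus K_2^\circ$, and similarly
$\mf q\subset L_1^\circ\oplus L_2^\circ$. The projections $e_i,f_j$ commute
with $Q$ and with the projection onto $Y$, so they leave $\mf q$ invariant.
Therefore $\mf q\subset\mf p\subset\kil^\flat$, a contradiction.
\end{proof}

\section{The structure of extreme channels}\label{structure}

\begin{theor}\label{main}
Let $\A$ and $\B$ be complete nets which are gapped with respect to the same
choice of $Q$. A channel $\Phi\in\LC(\A,\B)$ is extreme if and only if there
are tensor product decompositions
$$
\A=\A_1\otimes\A_2\otimes\A_3,\qquad \B=\B_1\otimes\B_2\otimes\B_3,
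$$
with $\A_3$ and $\B_3$ Gaussian, such that
\begin{equation}\label{form}
\Phi=\theta\otimes\varepsilon\otimes\Gamma_c,
\end{equation}
where $\theta:\A_1\to\B_1$ is an isomorphism, $\varepsilon\in\LC(\A_2,\B_2)$ is
the reset, and $\Gamma_c\in\LC(\A_3,\B_3)$ is an attenuator. Every element of
$\LC(\A,\B)$ is the barycentre of a unique probability measure on the channels
of this form.
\end{theor}

\begin{proof}
A channel \eqref{form} has a covariant dilation on
$$
\hil_{\B_1}\otimes(\hil_{\B_2}\otimes\hil_{\A_2})
\otimes(\hil_{\B_3}\otimes\hil_{\A_3})
$$
with the product representation of the translations; see Example \ref{basic}.
Each factor has positive energy and a unique vacuum, so the product has a
unique invariant vector up to a scalar. The minimal dilation is contained in
this one, and $\Phi$ is extreme by Theorem \ref{simplex}.

Conversely, let $\Phi$ be extreme and consider the dilation of Theorem
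\ref{dilat}. Define
$$
M(O)=\big(\pi(\mf A(O'))\cup\rho(\mf B(O'))\big)' .
$$
These algebras increase with $O$, are translation covariant, and contain
$\pi(\A(O))$ and $\rho(\B(O))$. Applying Theorem \ref{dilat}(iii) inside $O$
and inside its spacelike complement, we see that $\tilde\Om$ is cyclic and
separating for $M(O)$.

\emph{Step 1: two factorizations.} By completeness and Theorem
\ref{dilat}(iv), we may write $\kil=\hil_\A\otimes\kil'$ with
$\pi(a)=a\otimes I$. Since $\mf A$ is irreducible and $\tilde\Om$ induces
$\om_\A$, we have $\tilde\Om=\Om_\A\otimes\Om'$ and $\tilde U=U_\A\otimes U'$.
Here $U'$ fixes $\Om'$, and it has positive energy as a subrepresentation of
$\tilde U$. Put
$$
M_1(O)=\A(O)\otimes I,\qquad M_2(O)=M(O)\cap\big(I\otimes\mc L(\kil')\big).
$$
Let $x\in M(O)$. By (N4), $x\in\A(O)\otimes\mc L(\kil')$. Given $O_1\perp O$,
choose a wedge with $\overline O\subset\mc W$ and
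$\overline{O_1}\subset\mc W'$. The algebra
$$
\big(\A(\mc W)\otimes\mc L(\kil')\big)\cap\rho(\B(O_1))'
$$
contains $x$ and $\A(\mc W)\otimes I$. By (F4) and (F2), it also contains the
slices $I\otimes(\psi\otimes\mathrm{id})(x)$ for all normal functionals $\psi$
on $\mc L(\hil_\A)$. As $O_1$ was arbitrary, these slices belong to $M_2(O)$.
The commutation theorem now gives $x\in M_1(O)\vee M_2(O)$. Thus
$(M_1(O),M_2(O))$ is a factorization of $M(O)$. Its subspaces are
$K_1=\hil_\A\otimes\Om'$ and $K_2=\Om_\A\otimes\kil'$, which do not depend on
$O$.

In the same way, $\rho$ gives a factorization $(N_1(O),N_2(O))$ with
$N_1(O)=\rho(\B(O))$, $N_2(O)\subset\rho(\mf B)'$, and $L_1=J_\B\hil_\B$.

\emph{Step 2: independence of the region.} We apply Section \ref{fact} to each
$M(O)$. The projections $e_i,f_j$, and hence $\mf h$ and $D$, are independent
of $O$ and invariant under $\tilde U$. If $O\subset\hat O$ and
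$\xi\in\mf r_\delta(O)$, the operator $\f(\xi)$ formed with $M(O)$ extends the
one formed with $M(\hat O)$. Both are self-adjoint, so they coincide. Hence
$W(\xi)$ does not depend on the region, and by construction
$\tilde U(x)W(\xi)\tilde U(x)^*=W(\tilde U(x)\xi)$.

The complex span of $e_i\mf r(O)$ is dense in $e_i\mf h$, so the corresponding
coherent vectors are total in the Fock space. By \eqref{ccr},
$[W(e_i\mf r(O))\tilde\Om]$ is thus identified with $\Gamma(e_i\mf h)$. The
identifications for $O\subset\hat O$ agree on a total set and are therefore
equal. Also $[M_{ij}(O)\tilde\Om]=K_i\cap L_j$ for every $O$. By Proposition
\ref{weyl}(ii), multiplication of operators gives decompositions
\begin{equation}\label{three}
\begin{aligned}
K_i^\flat&=(K_i\cap L_1)\otimes(K_i\cap L_2)\otimes\Gamma(e_i\mf h),\\
L_j^\flat&=(K_1\cap L_j)\otimes(K_2\cap L_j)\otimes\Gamma(f_j\mf h),
\end{aligned}
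\end{equation}
which are independent of $O$. The translations act factorwise, and by second
quantization in the last factors. In particular, the projection onto
$\kil^\flat$ commutes with $\tilde U$ and with the modular operators of all the
$M(O)$.

\emph{Step 3: the gap.} Let $\tilde Q$ be the operator of Definition \ref{gap}
formed with $\tilde U$ and the algebras $M(O)$. By Remark \ref{gaprem}, it
preserves $\kil^\flat$, and it has the forms $Q_\A\otimes Q'$ and
$Q_\B\otimes Q''$ in the two factorizations. Let $\gamma<1$ bound the norms of
$Q_\A$ and $Q_\B$ on the orthogonal complements of the vacua. The spectral
subspace of $\tilde Q$ for $(\gamma,1]$ is then contained in
$K_2\cap L_2=[M_{22}(O)\tilde\Om]$. But $M_{22}(O)$ commutes with $\pi$ and
$\rho$, so it is trivial by Theorem \ref{simplex}. Hence
$\|\tilde Q|_{\tilde\Om^\perp}\|\leq\gamma$, and Proposition \ref{exhaust}
shows that $\tilde Q$ vanishes on $K_1\ominus K_1^\flat$ and on
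$L_1\ominus L_1^\flat$. Since $Q_\A$ and $Q_\B$ are injective, these spaces are
zero. By (F1),
$$
\pi(\A(O))=M_1^\flat(O),\qquad \rho(\B(O))=N_1^\flat(O).
$$

\emph{Step 4: the channel.} Identify $\hil_\A$ with $K_1$ and $\hil_\B$ with
$L_1$ by $J_\A$ and $J_\B$. Then \eqref{three} decomposes the two nets, with
\begin{align*}
\A_1(O)&=M_{11}(O),&\A_2(O)&=M_{12}(O),&\A_3(O)&=W(e_1\mf r(O))'',\\
\B_1(O)&=M_{11}(O),&\B_2(O)&=M_{21}(O),&\B_3(O)&=W(f_1\mf r(O))'',
\end{align*}
each algebra acting on its own cyclic subspace. The properties (N1)--(N4) pass
to tensor factors. Let $\theta$ be the identity map of $M_{11}$, and let
$c:e_1\mf h\to f_1\mf h$ be the restriction of $f_1$. This contraction
intertwines the translations and maps $e_1\mf r(O)$ into $f_1\mf r(O)$.

Suppose that $\pi(a)=xyW(\xi)$ with $x\in M_{11}(O)$, $y\in M_{12}(O)$, and
$\xi\in e_1\mf r(O)$. By \eqref{split}, $\pi(a)$ is the product of
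$xW(f_1\xi)\in N_1(O)$ and $yW(f_2\xi)\in N_2(O)$. As $J_\B J_\B^*=f_1$, we get
\begin{align*}
\rho(\Phi(a))\tilde\Om=f_1\pi(a)\tilde\Om
&=\om\big(yW(f_2\xi)\big)\,xW(c\xi)\tilde\Om\\
&=\om(y)\,e^{-(\|\xi\|^2-\|c\xi\|^2)/2}\,xW(c\xi)\tilde\Om ,
\end{align*}
where $\om$ is the state of $\tilde\Om$. Since $\tilde\Om$ is separating and
$\Phi$ is normal on $\A(O)$, this proves \eqref{form}. The last claim follows
from Theorem \ref{simplex}.
\end{proof}

\begin{cor}\label{nogo}
Let $\A$ be a complete, gapped, prime net which is not Gaussian. For every
$\Phi\in\LC(\A,\A)$ there are a unique $t\in[0,1]$ and a unique positive Borel
measure $\mu$ of total mass $1-t$ on $\operatorname{Aut}(\A)$ such that
$$
\Phi(a)=t\,\om(a)I+\int_{\operatorname{Aut}(\A)}\theta(a)\,d\mu(\theta),
\qquad a\in\mf A .
$$
In particular, $\Phi(a)=t\,\om(a)I+(1-t)a$ for every $a$ which is invariant
under the internal symmetries.
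\end{cor}

\begin{proof}
Let $\Phi$ be extreme. Exactly one of the factors $\A_i$ in Theorem \ref{main}
is non-trivial, and it is not $\A_3$. If it is $\A_2$, then $\Phi$ is the
reset. If it is $\A_1$, then $\B_1$ is non-trivial, so $\B_2$ and $\B_3$ are
trivial and $\Phi\in\operatorname{Aut}(\A)$. Thus the set of extreme points is
$\operatorname{Aut}(\A)\cup\{\varepsilon\}$.
\end{proof}

\begin{rem}\label{sectors}
The result also restricts the channels of theories with Bose sectors. Suppose
that the observables are the fixed points of a complete gapped field net
$\mc F$ under a compact group $G\subset\operatorname{Aut}(\mc F)$, and let $E$
be the average over $G$. If $\Phi$ is a covariant local channel of the
observables, then $\Phi\circ E\in\LC(\mc F,\mc F)$. Hence $\Phi$ is the
restriction of a mixture of channels \eqref{form} of $\mc F$.
\end{rem}

\begin{ex}
Let $\A$ be the net of $N$ real free scalar fields of mass $m>0$, so that
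$\mf h=\mf h_m\otimes\mb C^N$ and $\mf r(O)=\mf r_m(O)\otimes\mb R^N$. It is
gapped and complete \cite[Section 4.1]{CC}. We show that the extreme points of
$\LC(\A,\A)$ are exactly the attenuators $\Gamma_{I\otimes c_0}$, where $c_0$
is a real $N\times N$ matrix with $\|c_0\|\leq1$.

These channels are extreme by Theorem \ref{main}. Conversely, consider
\eqref{form}. The space $\mf h$ is the spectral subspace of mass $m$, whereas a
vector excited in two of the factors $\A_i$ has mass at least $2m$. Hence
$\mf h$ is the direct sum of the spaces $\mf h_i=\mf h\cap\hil_{\A_i}$, and by
(F1) the subspaces $\mf r(O)$ split accordingly. For $\xi\in\mf r(O)$, the Fock
space field operator is essentially self-adjoint on $\A(O)'\Om$, so it equals
$\f(\xi)$. If $\xi\in\mf h_i$, then \eqref{sum} gives $W(\xi)\in\A_i(O)$. These
operators together generate $\A(O)$, so each $\A_i$ is the Gaussian net over
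$\mf h_i$, and similarly for the $\B_i$. The isomorphism $\theta$ preserves the
mass and intertwines the operators $\f(\xi)$, so it is second quantized. As
$\varepsilon=\Gamma_0$, we get $\Phi=\Gamma_c$ for a contraction $c$ of
$\mf h$. By Remark \ref{automatic}(b), $c$ commutes with the Poincar\'e group.
Thus $c=I\otimes c_0$, and $c_0$ is real because $c$ preserves $\mf r(O)$.

For $N=1$, the covariant local channels therefore correspond bijectively to the
probability measures $\mu$ on $[-1,1]$, and $T_\Phi$ multiplies the
$n$-particle space by $\int c_0^n\,d\mu(c_0)$. This parallels the theorem of
Sarmanov and Bratoeva \cite{SB} on Markov operators which are diagonal in the
Hermite polynomials.
\end{ex}

\section{Conclusions and discussion}

Locality turns the covariant dilation of a channel into a field theory
containing the input and the output, and extremality into uniqueness of its
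vacuum. For complete gapped nets this determines all covariant local channels.
An extreme channel can transmit a tensor factor partially only if that factor
consists of generalized free fields. A prime interacting theory can undergo
only a randomly chosen global symmetry or a reset of the whole system. By
Remark \ref{automatic}, for nets with the Bisognano--Wichmann property these
conclusions hold for every Poincar\'e covariant normal channel with a finite
signalling range. As with the Coleman--Mandula theorem, the statement about
interacting theories is axiomatic: it constructs no such theory, and we have
not verified its hypotheses in an interacting model.

Several cases remain open. We have treated Bose nets only. For graded nets one
expects attenuators of free Fermi fields as an additional factor in
\eqref{form}. The condition $s\geq2$ entered the construction of $\rho$. In two
spacetime dimensions the left and right spacelike complements can give
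different representations, which leaves room for the non-invertible symmetries
of \cite{OT}. We do not know whether the gap can be omitted from Theorem
\ref{main}. Finally, channels of finite range which are only translation
covariant, as well as dynamics which heat the vacuum, are outside Definition
\ref{channel} and require further ideas.

\section*{Appendix: An auxiliary lemma}

The following consequence of the Phragm\'en--Lindel\"of principle was applied
to the scalar components of $F_\pm$ in the proof of Theorem \ref{dilat}.

\begin{lemma}\label{PL}
Let $h$ be bounded and holomorphic on $\mb C\setminus(-\infty,0]$. If
$|h(-iy)|\leq Ce^{-\epsilon y}$ for some $\epsilon>0$ and all $y>0$, then
$h=0$.
\end{lemma}

\begin{proof}
For a positive integer $n$, consider $k_n(z)=h(z^2)e^{nz}$ on the half-plane
$\operatorname{Re}z>0$. It has exponential type, and
$\limsup|k_n|\leq\sup|h|$ at every point of the imaginary axis. It is also
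bounded on the ray $\arg z=-\pi/4$, where
$|h(z^2)|\leq Ce^{-\epsilon|z|^2}$. This ray divides the half-plane into two
sectors of opening less than $\pi$, so $k_n$ is bounded in both by the
Phragm\'en--Lindel\"of principle. The maximum principle for bounded functions
then gives $|k_n|\leq\sup|h|$ on the whole half-plane. Letting $n\to\infty$
yields $h=0$.
\end{proof}

\end{document}
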